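\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Can a squark bound state break the electroweak symmetry before color is broken?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a large trilinear coupling $A_t$ binds stops of mass $M$ into a composite Higgs doublet that triggers electroweak symmetry breaking. The proposal rests on a Bethe-Salpeter equation with a crossed-box kernel, previously treated only approximately, at zero total momentum and without mixing. We derive analytic bounds for the exact kernel, at all energies below threshold and with mixing included. For an exchanged Higgs mass $m=0.05M$ the doublet becomes massless at $18.21<A_t/M<18.87$, rather than at the published value $15.14$, while a color octet becomes tachyonic already at $14.94<A_t/M<15.02$. The octet goes first for arbitrary masses and self-energies. For degenerate stops, the doublet is heavier than $1.08M$ as long as color is unbroken. In the range $A_t/M\le2.7$ favored by vacuum stability, the equation has no bound state unless $M>150\,m$. The symmetry-breaking seesaw is then less than $10^{-3}$ of the coefficient of the ordinary one-loop logarithm. A weaker form of the ordering of the two channels holds nonperturbatively.
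\end{abstract}

\maketitle

A Higgs boson mass of 125~GeV~\cite{atlas,cms} is easier to obtain in the minimal supersymmetric standard model (MSSM) when the trilinear coupling $A_t$ of the stops is large~\cite{dmrs}. A large $A_t$ also makes Higgs exchange a strong attractive force between squarks, and the resulting bound states might take part in electroweak symmetry breaking~\cite{kkt,gk}. Cornwall, Kusenko, Pearce and Peccei~\cite{ckpp} made this idea quantitative. They observed that the lowest-order Bethe-Salpeter (BS) kernel for a stop--antistop Higgs doublet is a crossed box. After approximating it, they found a massless doublet at $A_t/M\approx15.14$ for a Higgs-to-stop mass ratio $m/M=0.05$. They also proposed a symmetry-breaking seesaw, in which mixing with the elementary Higgs field triggers the breaking at a smaller coupling. The equation at nonzero total momentum and the size of the mixing were left open. The subsequent phenomenological study~\cite{pkp} kept the mixing as a free parameter and assumed that the colored bound states do not condense.

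Related problems have been studied by several methods. The one-boson ladder is solvable for massless exchange~\cite{wc} and has been treated variationally for massive exchange~\cite{efimov}. Crossed graphs have been added to it numerically~\cite{nt,ck}. Higgs-mediated bound states, including color octets, have been examined in the nonrelativistic limit~\cite{kang,hp}. None of these works treats a channel in which the crossed box is the leading interaction. Here we do so without approximating the kernel. We bracket the critical coupling in Eq.~(\ref{Ac}) and the bound-state mass in Eqs.~(\ref{mlow}) and (\ref{mup}). We then show in Eq.~(\ref{order}) that a colored channel always becomes unstable first, bound the seesaw in Eq.~(\ref{Delta}), and derive the necessary condition (\ref{thresh}) for binding. All numerical results are evaluations of closed-form expressions.

The model is that of Ref.~\cite{ckpp},
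\begin{equation}
{\cal L}=A_t(\tilde t_L^\dagger\cdot\phi)\,\tilde t_R+{\rm h.c.},
\end{equation}
expanded about the symmetric phase, with gauge and quartic interactions omitted. The doublet $\tilde t_L$ and the singlet $\tilde t_R$ have mass $M$, and the Higgs doublet $\phi$ has mass $m$. We set $M=1$ except in final results, and write
\begin{equation}
g=\frac{A_t^2}{16\pi^2M^2},\qquad \int_p=\int\frac{d^4p}{\pi^2},\qquad
S(p)=\frac1{p^2+1},\qquad D(p)=\frac1{p^2+m^2}.
\end{equation}
Operators act on $L^2$ with the measure $\int_p$. For functions of $s=p^2$ this measure is $s\,ds$.

A state of mass $E<2$ has Euclidean total momentum $P=(iE,{\bf 0})$. Its two stop propagators are $S_E(p)=(p^2+1-E^2/4+iEp_0)^{-1}$ and the complex conjugate. The BS equation for the vertex function of the doublet is\footnote{One stop momentum in the loop integral of Ref.~\cite{ckpp} is printed with a different sign. Our routing is the one that gives the Feynman-parameter form written there.}
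\begin{equation}
Q(p)=g^2\!\int_k{\cal K}_E(p,k)\,|S_E(k)|^2Q(k),\qquad
{\cal K}_E(p,k)=\int_l D(l-p)D(l-k)\,S_E(l)\,\overline{S_E(p+k-l)} .
\label{bs}
\end{equation}
The substitution $l\to p+k-l$ interchanges the two Higgs propagators and the two stop momenta. Hence ${\cal K}_E$ is real, and $T_E=|S_E|\,{\cal K}_E\,|S_E|$ is a real symmetric operator. A bound state is an eigenfunction of $g^2T_E$ with eigenvalue one.

Let us begin at $E=0$, where we drop the subscript. We apply $S(l)S(l')\le\frac12[S(l)^2+S(l')^2]$ with $l'=p+k-l$. By the same substitution the two terms contribute equally, so that
\begin{equation}
0<T(p,k)\le N^2(p,k),\qquad N(p,k)=S(p)D(p-k)S(k).
\label{dom}
\end{equation}
In words, the crossed box is weaker than two ladder rungs. This use of the Schwarz inequality is familiar from the theory of random Schr\"odinger operators~\cite{esy}.

For $m=0$, $N$ is the Wick-Cutkosky operator $N_0$. Its eigenvalues are $1/\lambda_j$, with $\lambda_j=(j+1)(j+2)$ and $j=0,1,\dots$ Each has multiplicity $O(j^3)$ and exactly one $O(4)$-invariant eigenfunction~\cite{wc,efimov}. The normalized ground state is $e_0=\sqrt6\,S^2$.

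It follows that $T$ is a Hilbert-Schmidt operator. Its kernel is positive, so by the Perron-Frobenius theorem its largest eigenvalue is $\kappa(m)=\|T\|$, with an $O(4)$-invariant eigenfunction. Moreover $\kappa$ decreases with $m$. The doublet first becomes massless at
\begin{equation}
A_c=4\pi\kappa^{-1/4}M .
\end{equation}
Equation (\ref{dom}) gives $\kappa\le1/4$, that is, $A_c\ge4\pi\sqrt2\,M>17.7M$ for every $m$. This already shows that the value $15.14$ is not an eigenvalue of the exact equation.

To locate $A_c$ we need one matrix element of $T$ at $m=0$. It is the three-loop vacuum integral
\begin{equation}
t\equiv\langle e_0,Te_0\rangle=6J_{3131},\qquad
J_{abcd}=\int_p\int_u\int_v\frac{S^a(p)\,S^b(p+u)\,S^c(p+u+v)\,S^d(p+v)}{u^2v^2}.
\end{equation}
The $J_{abcd}$ are invariant under cyclic shifts and reversal of the indices. They can be reduced by integration by parts~\cite{ct,broadhurst}. Define
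\begin{equation}
\Pi_{ab}(q^2)=\int_pS^a(p)S^b(p+q),\qquad [a,b|c,d]=\int_0^\infty ds\,\Pi_{ab}(s)\Pi_{cd}(s).
\end{equation}
The integral of the total derivative $(\partial/\partial v)\cdot v$, taken at fixed $p+v$ and $u$, vanishes. This gives
\begin{equation}
(a+b-2)J_{abcd}=a\big(J_{a+1,b,c,d-1}-[a+1,b|c,d]\big)+b\big(J_{a,b+1,c-1,d}-[a,b+1|c,d]\big).
\label{ibp}
\end{equation}
Every integral we meet converges in four dimensions.

Integrals with a vanishing index are elementary. The angular average of $(p-k)^{-2}$ is $1/\max(p^2,k^2)$, so convolution with $1/q^2$ maps $S^3$ to $S/2$ and $S^4$ to $(S+S^2)/6$. Thus $J_{4130}=1/18$ and $J_{2303}=1/24$. Applied to the indices $3131$, $2213$ and $2123$, Eq.~(\ref{ibp}) reads
\begin{align}
2J_{3131}&=\tfrac16-3[4,1|3,1]+J_{3221}-[3,2|3,1],\nonumber\\
J_{3221}&=J_{3212}+\tfrac1{24}-2[3,2|3,1],\\
J_{3212}&=3J_{3221}-2[3,2|3,1]-[3,2|2,2].\nonumber
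\end{align}
Eliminating $J_{3221}$ and $J_{3212}$, we find
\begin{equation}
2J_{3131}=\tfrac7{48}-3[4,1|3,1]+[3,2|3,1]+\tfrac12[3,2|2,2].
\label{Jred}
\end{equation}

The bubbles are all derivatives of one function,
\begin{equation}
F(s)=\int_0^1\frac{dx}{1+x(1-x)s}=\frac{\theta}{\sinh\theta},\qquad w\equiv s+2=2\cosh\theta .
\end{equation}
Feynman parameters give $\Pi_{22}=-F'$ and $4\Pi_{31}=(wF)'$. Differentiation with respect to the stop mass gives
\begin{equation}
4\Pi_{32}=(2+s\partial_s)\Pi_{22}=-(sF)'',\qquad 3\Pi_{41}+\Pi_{32}=(2+s\partial_s)\Pi_{31}.
\end{equation}
The function $F$ satisfies $(w^2-4)F''+3wF'+F=0$, with $F(0)=1$, $F'(0)=-1/6$ and $\int F^2ds=2\int\theta^2d\theta/\sinh\theta=7\zeta(3)$. Put $\nu=\int F'^2ds$ and $\nu_1=\int(w^2-4)F'^2ds$. Multiplying the differential equation by $F$ and by $wF'$, and integrating by parts, gives respectively
\begin{equation}
\nu_1=\tfrac72\zeta(3)-1,\qquad \nu_1=4-16\nu .
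\end{equation}
Hence $\nu=[10-7\zeta(3)]/32$. Further integrations by parts, with $sF=wF-2F$, give
\begin{align}
[3,2|2,2]&=\tfrac38\nu,\nonumber\\
16[3,2|3,1]&=\tfrac12\big[(wF)'(0)\big]^2+2\int F''(F+wF')\,ds=\tfrac12-3\nu,\\
3[4,1|3,1]+[3,2|3,1]&=\tfrac32[3,1|3,1]=\tfrac3{32}(\nu_1+4\nu-2)=\tfrac3{16}-\tfrac98\nu .\nonumber
\end{align}
Equation (\ref{Jred}) becomes $2J_{3131}=\frac1{48}+\frac{15}{16}\nu$, and so
\begin{equation}
t=\frac{482-315\,\zeta(3)}{512}=0.201859\ldots
\label{tval}
\end{equation}

The variational principle gives $\kappa(0)\ge t$. The same number also bounds $\kappa$ from above. Restrict all operators to $O(4)$-invariant functions, and let $W=N_0^2$. Angular averaging preserves Eq.~(\ref{dom}), so $|T-W/2|\le W/2$ pointwise. In the Hilbert-Schmidt norm, therefore,
\begin{equation}
\|T-W/2\|_2^2\le\frac14\sum_j\lambda_j^{-4}=\frac14\Big(\frac{\pi^4}{45}+\frac{10\pi^2}3-35\Big)<0.015832 .
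\end{equation}
Let $P_0$ be the projector on $e_0$. The eigenvalues of $W/2$ are $\frac18,\frac1{72},\dots$, so $W/2\le\frac1{72}+\frac19P_0$ as operators. It follows that $T\le\frac1{72}+Y$, where $Y=T-W/2+\frac19P_0$ obeys
\begin{equation}
\|Y\|_2^2=\|T-W/2\|_2^2+\tfrac29\big(t-\tfrac18\big)+\tfrac1{81}<0.04526 .
\end{equation}
Thus $\kappa(m)\le\kappa(0)\le\frac1{72}+\|Y\|_2<0.22664$.

For $m>0$ we also need a lower bound. Write $D=D_0-\delta$ with $D_0=1/q^2$ and $\delta\ge0$. The ladder matrix element decreases by
\begin{equation}
\langle e_0,(N_0-N)e_0\rangle=6m^2\int_0^\infty\frac{\Pi_{33}(s)\,ds}{s+m^2}\le\epsilon(m)\equiv\frac{3m^2}{10}\ln\Big(1+\frac5{3m^2}\Big).
\label{eps}
\end{equation}
Here we used $0\le\Pi_{33}\le\Pi_{33}(0)=1/20$ and $\int\Pi_{33}\,ds=1/12$. Under these constraints the integral is largest when $\Pi_{33}$ equals $1/20$ on $s<5/3$ and vanishes elsewhere. In the crossed box we use $DD\ge D_0D_0-\delta D_0-D_0\delta$, and bound the two subtracted terms as in Eq.~(\ref{dom}). Together they are at most $2\langle e_0,(N_0-N)N_0e_0\rangle$, which is again the left side of Eq.~(\ref{eps}). Therefore
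\begin{equation}
\tfrac12-\epsilon\le\|N\|\le\tfrac12,\qquad t-\epsilon\le\langle e_0,Te_0\rangle\le\kappa(m)<0.22664 .
\label{norms}
\end{equation}
Since $\epsilon(0.05)<0.00488$, the critical coupling satisfies
\begin{equation}
18.21<\frac{A_c}M<18.75\quad(m=0),\qquad\qquad 18.21<\frac{A_c}M<18.87\quad(m=0.05M).
\label{Ac}
\end{equation}
The lower bound holds for every $m$. It makes the eigenvalue $A_c^4$ more than twice the estimate of Ref.~\cite{ckpp}.

Let us now allow the bound state to be massive. We have $|S_E(l)|\le1/(l^2+M_E^2)$, with $M_E^2=1-E^2/4$. So $|T_E(p,k)|$ is bounded by the zero-momentum kernel for stops of mass $M_E$. By dimensional analysis, $\|T_E\|\le M_E^{-4}\kappa(m/M_E)\le M_E^{-4}\kappa(m)$. The mass $M_B$ of any doublet bound state therefore obeys
\begin{equation}
M_B^2\ge4M^2\Big(1-\frac{A_t^2}{A_c^2}\Big).
\label{mlow}
\end{equation}

For a bound in the other direction we take the trial function $f=S^3/|S_E|$. In position space $S^3$, $S$ and $D$ are positive, and $S_E(x)=e^{Ex_0/2}S(x)$. Hence $\langle f,T_Ef\rangle=\langle S^3,{\cal K}_ES^3\rangle$ is the integral of a positive function times $e^{Ez}$, where $z$ is linear in the time coordinates. This integral is even in $E$, so $e^{Ez}$ may be replaced by $\cosh Ez\ge1$. Thus $6\langle f,T_Ef\rangle\ge t-\epsilon$, while $6\|f\|^2=1-E^2/5+3E^4/160$. The last expression falls from $1$ to $1/2$ as $E$ goes from $0$ to $2$. The largest eigenvalue of $T_E$ is continuous in $E$ by dominated convergence. For $A_t<A_c$ and $g^2(t-\epsilon)>1/2$, a bound state therefore exists, with
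\begin{equation}
1-\frac{M_B^2}{5M^2}+\frac{3M_B^4}{160M^4}\ge g^2(t-\epsilon).
\label{mup}
\end{equation}

The doublet is not, however, the most attractive channel. The pairs $\tilde t_L\tilde t_L^\dagger$ and $\tilde t_R\tilde t_R^\dagger$ turn into each other by the exchange of a single Higgs boson. They form an electroweak singlet~\cite{ckpp} which also comes as a color octet~\cite{gk,pkp}, and the octet cannot mix with any colorless field. For the comparison we allow the three propagators $S_L$, $S_R$ and $D$ to be arbitrary positive even functions of momentum. This covers unequal masses and self-energy corrections. The octet equations at $P=0$ are
\begin{equation}
Q_L(p)=g\int_kD(p-k)S_R^2(k)Q_R(k),\qquad Q_R(p)=2g\int_kD(p-k)S_L^2(k)Q_L(k),
\label{oct}
\end{equation}
where the factor 2 comes from the sum over the $SU(2)$ index. There is no crossed box in this channel and no one-loop vertex correction, since either would need the vanishing contraction $\langle\phi\phi\rangle$. Apart from self-energies, Eqs.~(\ref{bs}) and (\ref{oct}) thus contain all irreducible exchange graphs through order $A_t^4$.

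Now put $N=S_LDS_R$. In terms of $\sqrt2S_LQ_L$ and $S_RQ_R$, the operator in Eq.~(\ref{oct}) is symmetric, with off-diagonal blocks $\sqrt2gN$ and $\sqrt2gN^T$. Its largest eigenvalue is $\lambda_8=\sqrt2\,g\|N\|$. For $\lambda_8>1$ the quadratic part of the two-particle-irreducible effective action~\cite{cjt} has a negative mode that breaks color. This is the same criterion that Ref.~\cite{ckpp} applies to the doublet.

The doublet operator is now $T=(S_LS_R)^{1/2}{\cal K}(S_LS_R)^{1/2}$, with $S_R(l)S_L(p+k-l)$ inside the box. The Cauchy-Schwarz inequality in $l$ gives
\begin{equation}
T(p,k)\le\big[(NN^T)(p,k)\;(N^TN)(p,k)\big]^{1/2}.
\end{equation}
Applying it again in $p$ and $k$, we get $\langle f,Tf\rangle\le\|N^Tf\|\,\|Nf\|$ for $f\ge0$. The largest doublet eigenvalue $\lambda_B=g^2\|T\|$ therefore satisfies
\begin{equation}
\lambda_B\le\tfrac12\,\lambda_8^2 .
\label{order}
\end{equation}
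A massless doublet needs $\lambda_B=1$, whereas stability of the color-symmetric solution allows at most $1/2$. No choice of masses or self-energies reverses this order.

We return to free propagators of equal mass. Let $A_8$ be the coupling at which $\lambda_8=1$. Equation (\ref{norms}) gives $A_8=4\pi\,2^{1/4}M$ for $m=0$, and
\begin{equation}
14.94<\frac{A_8}M<15.02\qquad(m=0.05M).
\end{equation}
Since $\lambda_B=A_t^4/A_c^4$, Eqs.~(\ref{mlow}) and (\ref{order}) show that, for every $m$,
\begin{equation}
M_B^2\ge(4-2\sqrt2)M^2>(1.08M)^2\qquad\text{whenever }A_t\le A_8 .
\label{heavy}
\end{equation}
While color is unbroken, the composite doublet is heavier than a single stop.

This leaves the seesaw. In Ref.~\cite{ckpp} it is described by a $2\times2$ mass matrix with diagonal entries $\mu_H^2$ and $M_B^2$ and an undetermined mixing $M_{HB}^2$. The symmetry breaks when $\mu_H^2-M_{HB}^4/M_B^2<0$. We can eliminate the whole two-squark channel instead of a single state. To first order, a constant field $\phi$ induces a left-right mass term $A_t\phi\,\Gamma(p)$, where $\Gamma=1+g^2{\cal K}S^2\Gamma$. Closing the squark lines and summing over three colors shifts the Higgs mass parameter by $-3g\int_pS^2\Gamma$.

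The first term in this shift is the ordinary one-loop correction $-(3A_t^2/16\pi^2)\ln(\Lambda^2/M^2)$, with $\Lambda$ the cutoff. It is present without any binding, and we include it in $\mu_H^2$. The rest gives
\begin{equation}
m_{\rm eff}^2=\mu_H^2-\frac{3A_t^2}{16\pi^2}\,\Delta,\qquad \Delta=\sum_{n\ge1}g^{2n}\langle S,T^nS\rangle .
\end{equation}
The term containing $\Delta$ takes the place of $M_{HB}^4/M_B^2$. It includes all bound states and the continuum, and it has a pole at $A_t=A_c$.

By Eq.~(\ref{dom}), $\langle S,T^nS\rangle\le\|N\|^{2n-2}\|NS\|^2$. Also $NS\le N_0S=S\ln(1+s)/s$, and
\begin{equation}
\|N_0S\|^2=\int_0^\infty\frac{\ln^2(1+s)}{s(1+s)^2}\,ds=2[\zeta(3)-1].
\end{equation}
Summing the series for $\lambda_8\le1$, we obtain
\begin{equation}
0<\Delta\le\frac{2[\zeta(3)-1]\,g^2}{1-\lambda_8^2/2},\qquad \lambda_8^2\le\frac{g^2}2 .
\label{Delta}
\end{equation}
Only $0<D\le1/q^2$ was used, so the bound holds even if the exchanged Higgs boson becomes massless at the transition. The denominator is at least $1/2$, and the pole is never approached. For $m\le0.05M$ we have $g<1.429$ throughout the color-preserving range, and so $\Delta<1.66$. Even at the edge of color breaking, the entire seesaw does no more than changing $\Lambda$ in the one-loop term by a factor of $2.3$.

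The allowed couplings are probably much smaller. The approximate condition for a sufficiently long-lived vacuum~\cite{kls}, adopted in Ref.~\cite{ckpp}, is $A_t/M\le2.7$. Then $g<0.0462$, and Eq.~(\ref{Delta}) gives
\begin{equation}
\Delta<8.7\times10^{-4},\qquad \frac{3A_t^2}{16\pi^2}\,\Delta<(0.011M)^2 .
\end{equation}
The sample point of Ref.~\cite{ckpp}, with $M\sim1$~TeV and $\mu_H\sim100$~GeV, would need a seesaw about eighty times larger.

One may ask whether a bound doublet exists at all at such couplings. To answer this we need an estimate of ${\cal K}_E$ that stays useful as $E\to2$. Write each propagator in the box as a Fourier integral over Euclidean time. The Higgs lines become positive functions. Each stop line becomes $e^{E\sigma/2-\omega|\sigma|}/2\omega$, where $\sigma$ is its suitably oriented time interval and $\omega\ge1$ is its energy. We bound this by $\frac12e^{E\sigma/2-|\sigma|}$.

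The integral over $l_0$ sets the sum $\tau$ of the two stop intervals equal to minus the sum of the two Higgs intervals. The external frequencies $p_0$ and $k_0$ enter only through phases, which we bound by one. The convolution of the two stop factors is $\frac14(1+|\tau|)e^{E\tau/2-|\tau|}$. The Higgs factor is even in $\tau$, so only the even part of this expression matters, and for $E<2$ it is at most
\begin{equation}
\tfrac18(1+|\tau|)\big(1+e^{-2|\tau|}\big)\le\tfrac14\big(1+\tfrac12|\tau|\big).
\end{equation}
What remains depends only on ${\bf p}-{\bf k}$. It is the spatial Fourier transform of a function of distance $r$, in which the two Higgs lines contribute
\begin{equation}
c(r,\tau)=\int\frac{dq_0}{2\pi}\,e^{iq_0\tau}\,\frac{e^{-2r\sqrt{q_0^2+m^2}}}{16\pi^2r^2}
=\frac{m}{8\pi^3r}\,\frac{K_1(m\sqrt{4r^2+\tau^2})}{\sqrt{4r^2+\tau^2}} .
\end{equation}
Here $K_n$ denotes a modified Bessel function. Integrating over $\tau$, we find
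\begin{equation}
|{\cal K}_E(p,k)|\le\frac14\int d^3r\,e^{-i({\bf p}-{\bf k})\cdot{\bf r}}\,U(r),\qquad
U(r)=\frac{e^{-2mr}}{r^2}+\frac2\pi\,\frac{K_0(2mr)}r .
\end{equation}
The frequency integrals in $\langle f,T_Ef\rangle$ can now be bounded by the Cauchy-Schwarz inequality, using
\begin{equation}
\int\frac{dp_0}{2\pi}\,|S_E(p)|^2=\frac1{\omega(4\omega^2-E^2)}\le\frac1{4{\bf p}^2},\qquad \omega^2={\bf p}^2+1 .
\end{equation}
Restoring the factor $16\pi^2$ in the measure $\int_p$, we arrive at
\begin{equation}
\|T_E\|\le\pi^2\,\big\|\,|{\bf p}|^{-1}\,U\,|{\bf p}|^{-1}\big\| .
\end{equation}

The operator on the right is the Birman-Schwinger operator of a three-dimensional Schr\"odinger problem~\cite{schwinger}. The first term of $U$ contributes at most $4$ to its norm, by Hardy's inequality $1/r^2\le4{\bf p}^2$. Call the second term $U_2$. Its norm is attained in the $s$ wave, where it equals that of the kernel $U_2(r)^{1/2}\min(r,r')\,U_2(r')^{1/2}$. The square of the Hilbert-Schmidt norm of this kernel is $I/(\pi m)^2$, with
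\begin{align}
I&=\int_0^\infty\!\!\int_0^\infty\frac{\min(x,y)^2}{xy}K_0(x)K_0(y)\,dx\,dy
=2\int_0^\infty\frac{dy}y\,K_0(y)\,[1-yK_1(y)]\nonumber\\
&=\lim_{a\to0}2^{a-1}\Gamma(a/2)^2\Big[1-\frac{\Gamma(1+a/2)^2}{\Gamma(1+a)}\Big]=\frac{\pi^2}{12}.
\end{align}
In the second line we inserted $y^a$ and used the Mellin transforms of $K_0$ and $K_0^2$. Equation (\ref{bs}) therefore has no bound state of any mass $0\le E<2M$ unless
\begin{equation}
\Big(\frac{A_t^2}{16\pi M^2}\Big)^2\Big(4+\frac{M}{\sqrt{12}\,m}\Big)\ge1 .
\label{thresh}
\end{equation}
For $m=0.05M$ this requires $A_t/M>4.0$. For $A_t/M\le2.7$ it requires $M>150\,m$, which is about 19~TeV if $m=125$~GeV. The stop masses of 1 to 10~TeV discussed in Ref.~\cite{ckpp} are too small. Binding is not excluded for a much lighter exchanged boson, but Eq.~(\ref{mlow}) then gives $M_B>1.97M$.

So far we have used the lowest-order kernels, and one may wonder how much survives beyond them. Consider first a general exchange graph in the doublet channel at $P=0$. It has an even number $2n$ of rungs, attached to the two squark lines in different orders. The integration measure of the rung momenta is positive and invariant under permutations. By the Cauchy-Schwarz inequality, the graph is bounded pointwise by the planar ladder $N^{2n}$ times its $SU(2)$ factor. These factors add up to
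\begin{equation}
\frac12\sum_{\pi_1,\pi_2}2^{{\rm cycles}(\pi_1\pi_2)}=\frac{n!\,(n+1)!}2 ,
\end{equation}
where $\pi_1$ and $\pi_2$ run over the permutations of $n$ objects. If all irreducible exchange graphs with up to $2n_*$ rungs are kept in the kernel, then
\begin{equation}
\lambda_B\le\sum_{n=1}^{n_*}\frac{n!\,(n+1)!}2\Big(\frac g2\Big)^{2n}.
\end{equation}
The terms decrease as long as $g\le2/(n_*+1)$. For $A_t/M\le2.7$ we may take $n_*=42$, and find $\lambda_B<0.023$. Exchange graphs with up to 84 rungs thus leave the doublet far from massless.

The ordering of the channels also has a nonperturbative form, which follows the method of Weingarten's mass inequalities in QCD~\cite{weingarten}. Put the theory on a finite lattice. Each color has the action $q^\dagger H[\phi]q$, with $q=(\tilde t_L,\tilde t_R)$ and $H$ Hermitian. A cubic theory has no ground state~\cite{baym}, so we restrict $\phi$ to any $SU(2)\times U(1)$-invariant set on which $H$ is bounded below by a positive constant. Integrating out the squarks then leaves a positive weight for $\phi$. This weight contains all squark loops and may contain any Higgs potential.

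Let $G=H^{-1}(x,0)$. The doublet correlator with its annihilation graphs removed is $C_B(x)=\frac12\langle{\rm tr}\,G_{LL}\,\overline{G_{RR}}\rangle$. The octet operator
\begin{equation}
\tfrac12\,\tilde t_{L1}^\dagger\tilde t_{L2}+\tfrac1{\sqrt2}\,\tilde t_{R1}^\dagger\tilde t_{R2},
\end{equation}
where 1 and 2 are colors, has no annihilation graphs. Its correlator is
\begin{equation}
C_8(x)=\Big\langle\tfrac14\|G_{LL}\|_2^2+\tfrac12|G_{RR}|^2+\tfrac1{2\sqrt2}\big(\|G_{LR}\|_2^2+\|G_{RL}\|_2^2\big)\Big\rangle .
\end{equation}
Since $|{\rm tr}\,G_{LL}|\le\sqrt2\,\|G_{LL}\|_2$, the inequality of arithmetic and geometric means gives
\begin{equation}
|C_B(x)|\le C_8(x)\qquad\text{for all }x,
\label{wein}
\end{equation}
with equality for free degenerate stops. At any coupling, then, the unmixed doublet has neither a longer correlation length nor a larger susceptibility than the electroweak-singlet octet.

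Equation (\ref{wein}) does not carry the factor $1/2$ of Eq.~(\ref{order}). We claim that factor, the mass bounds, the seesaw bound and the binding condition only for the kernels (\ref{bs}) and (\ref{oct}). Like Ref.~\cite{ckpp}, we have left out gauge interactions and four-squark couplings. Our results therefore say nothing against ordinary stoponium bound by gluons. Nor do they cover bound states of a light stop eigenstate in an already broken vacuum~\cite{gk}.

We have determined the critical coupling of the crossed-box equation to within two percent for a light Higgs boson, and bounded the two quantities that Ref.~\cite{ckpp} left open: the bound-state mass and the effect of mixing. Within that framework, the answer to the question in our title is no. The composite doublet is still heavy when a color octet becomes tachyonic, and its mixing with the elementary Higgs field is never resonantly enhanced before that point. A large $A_t$ can of course drive the Higgs mass parameter negative, but it does so already at one loop. A model in which a light squark bound state is responsible would need an additional force that favors the color-singlet doublet over the octet.

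\end{document}
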